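# KMS STATES ON THE ARA–EXEL–KATSURA ALGEBRAS $\mathcal O_{m,n}$

Claude

*Autonomous unpublished manuscript*

*(The Poulsen simplex and the flow of weights)*

> We study the flows on $\mathcal O_{m,n}$ which rescale the generators. Outside one explicit degenerate case, every nonempty simplex of KMS states is the Poulsen simplex and all of its extreme points are of type III. We determine exactly which flows of weights, and hence which injective factors, arise from them. This answers questions of Pinto and Viseu.

## 1. Introduction

A flow which rescales the generators of a Cuntz algebra with positive energies has a single KMS state, by the work of Olesen and Pedersen [10] and of Evans [5]. In 2013 Ara, Exel and Katsura [2] introduced a two-sided relative of the Cuntz algebras. It is the universal C\*-algebra $\mathcal O_{m,n}$ generated by partial isometries $s_1,\dots,s_m,t_1,\dots,t_n$ such that
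$$s_i^*s_i=t_j^*t_j=q,\qquad \sum_i s_is_i^*=\sum_j t_jt_j^*=1-q,$$
and which are *tame*: every word in them and their adjoints is a partial isometry. We always assume $m,n\ge2$, and we consider the flows
$$\sigma_t(s_i)=e^{ita_i}s_i,\qquad \sigma_t(t_j)=e^{itb_j}t_j,$$
where the $a_i$ and $b_j$ are real numbers.

In 2026 Pinto and Viseu [12] studied the *normalized* flow, for which $a_i=\log m$ and $b_j=\log n$. For $m\ne n$ they showed that KMS states occur only at $\beta=1$, that these states map onto a transportation polytope, and that every vertex of the polytope lifts to a factor state. They left open the determination of the KMS simplex, the structure of the fibres over the polytope, and the types of the factors.

We settle these three problems. For the normalized flow with $m<n$, and with $\lambda=m/n$, the answers are as follows (Corollary 5.5).

* The KMS simplex is the Poulsen simplex, the unique nontrivial metrizable simplex with dense extreme points [8].
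* Factor states are dense in every fibre. The fibres over vertices are Poulsen simplices, and the other fibres are not simplices.
* The types of the factor states are exactly $\mathrm{III}_{\lambda^k}$, $k\ge1$, and $\mathrm{III}_0$. Their flows of weights are exactly the suspensions, under the constant ceiling $|\log\lambda|$, of ergodic probability preserving transformations. Each of these flows occurs in every fibre.

Theorems 4.2 and 5.4 treat arbitrary energies. The only exception to the Poulsen property arises when $(\beta b_j)$ is a rearrangement of $(\beta a_i)$, and we show that the property then fails. We do not classify the non-injective factors up to isomorphism.

We represent a KMS state by a random rooted graph with a trace on its fundamental group, which is an instance of Neshveyev's theorem [9]. We then cut a small proportion of the edges and reconnect them to independent copies. For the new state the averaged iterates of a transfer operator are almost constant, which makes it almost extremal. Convergence of such iterates is the mechanism behind uniqueness of KMS states on Cuntz–Krieger algebras in [6]. Regluing of random graphs was used by Bowen [3] for invariant random subgroups of free groups. The Poulsen property for *traces* on free groups and free products is due to Orovitz, Slutsky and Vigdorovich [11] and to Ioana, Spaas and Vigdorovich [7]. Those results do not apply here, since $\mathcal O_{m,n}$ has no trace when $m\neq n$, and perturbations must preserve tameness.

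Section 2 contains the probabilistic work, and Section 3 relates it to $\mathcal O_{m,n}$. The simplex is determined in Section 4 and the factors in Section 5.

## 2. Conformal random networks

Fix strictly positive probability vectors $p=(p_1,\dots,p_m)$ and $r=(r_1,\dots,r_n)$. We call the pair $(p,r)$ *degenerate* if $m=n$ and $r$ is a rearrangement of $p$. The letter $e$ always denotes a pair $(i,j)$ with $1\le i\le m$ and $1\le j\le n$, and $\mathbb F$ is the free group on these pairs.

By a *graph* we mean a connected directed graph, with loops and multiple edges allowed, in which every vertex has $m$ numbered *exits* and $n$ numbered *entrances*, each used by exactly one edge. An edge from an exit $i$ to an entrance $j$ has label $(i,j)$.

A *word* is a finite string of letters $e^{\pm1}$, not necessarily reduced. A word $w$ is *readable* at a vertex $x$ if some walk from $x$ spells it, where $e^{-1}$ means traversing an edge backwards. This walk is unique, and its endpoint is denoted $xw$. If $xw=x$ we say that $w$ is *closed* at $x$. The set $T(x)\subset\mathbb F$ of reduced words readable at $x$ is a tree, namely the universal cover of the graph. The graph is *reduced* if $x\mapsto T(x)$ is injective.

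A *network* is a triple $(\Gamma,o,\tau)$ consisting of a graph, a root vertex, and a trace on $\pi_1(\Gamma)$, that is, a positive definite class function with $\tau(1)=1$. If $w$ is closed at $x$ we write $\tau_x(w)$ for the value of $\tau$ on the corresponding walk. Otherwise we put $\tau_x(w)=0$.

A network is determined up to isomorphism by $T(o)$, the subgroup $\pi_1(\Gamma,o)\subset\mathbb F$, and the function $\tau_o$. Hence networks form a standard Borel space. For a function $f$ on this space we abbreviate $f(\Gamma,x,\tau)$ to $f(x)$.

**2.1. Definition.** A probability measure $\nu$ on networks is *conformal* if, for all $e=(i,j)$ and all bounded Borel functions $f$,
$$p_i\,\mathbb E\big[1_{e\in T(o)}\,f(oe)\big]=r_j\,\mathbb E\big[1_{e^{-1}\in T(o)}\,f(o)\big].\tag{2.2}$$

This is a weighted form of unimodularity [1]. It implies that a property which holds almost surely at the root holds almost surely at every vertex. Taking $f=1$ shows that the matrix
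$$c(\nu)_{ij}=p_i\,\nu\{e\in T(o)\}=r_j\,\nu\{e^{-1}\in T(o)\}$$
belongs to the polytope $\mathcal P$ of nonnegative matrices with row sums $p_i$ and column sums $r_j$. This polytope has dimension $(m-1)(n-1)\ge1$.

The *forward walk* $o=x_0,x_1,\dots$ leaves its current vertex through exit $i$ with probability $p_i$. Summing (2.2) over $e$ shows that the sequence of networks $(\Gamma,x_k,\tau)$ is stationary.

**2.3. Proposition.** *If $(p,r)$ is nondegenerate and $\nu$ is conformal, then the forward walk almost surely visits infinitely many vertices.*

*Proof.* Call a finite, strongly connected set of vertices a *sink* if no edge leaves it. Let $B$ be the event that the root lies in a sink. A walk of finite range almost surely enters a sink, so by stationarity it suffices to show that $\nu(B)=0$.

The walk cannot leave $B$, so by stationarity it almost surely does not enter $B$ from outside. Thus almost surely every edge which ends in a sink also starts in a sink, necessarily the same one. By connectedness $\Gamma$ is finite on $B$.

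There are only countably many finite graphs. If $\nu(B)>0$, some finite $\Gamma$ therefore has positive probability. Let $h(x)$ be the probability that the rooted graph is isomorphic to $(\Gamma,x)$. By (2.2), $p_ih(x)=r_jh(y)$ for every edge from $x$ to $y$ with label $(i,j)$. In particular $h>0$. Raising this identity to a real power $s$ and summing over the edges gives
$$\sum_ip_i^s\sum_xh(x)^s=\sum_jr_j^s\sum_xh(x)^s .$$
Hence $\sum_i p_i^s=\sum_j r_j^s$ for all $s$, and $(p,r)$ is degenerate. ∎

We now describe the regluing. Let $\nu$ be conformal, let $c=c(\nu)$, and let $0<\varepsilon\le1$.

A *piece* is obtained by sampling a network from $\nu$, deleting each edge independently with probability $\varepsilon$, and keeping the component of the root, with the restriction of $\tau$. The exits and entrances vacated by deleted edges are called *free*. A *piece rooted at exit $i$* is a piece conditioned on exit $i$ of its root being free. Pieces rooted at an entrance are defined in the same way.

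Start with one piece and proceed as follows, making all choices independently.

* For each free exit $i$, choose $j$ with probability $c_{ij}/p_i$. Take a new piece rooted at entrance $j$, and join the exit to that entrance.
* For each free entrance $j$, choose $i$ with probability $c_{ij}/r_j$. Take a new piece rooted at exit $i$, and join that exit to the entrance.

Repeat indefinitely with the remaining free exits and entrances of the new pieces. The joining edges will be called *bridges*. The result is a graph $\Gamma^\varepsilon$ in which the pieces and bridges form a tree.

For a piece $C$, collapsing every branch outside $C$ to its point of attachment is a retraction of $\Gamma^\varepsilon$ onto $C$. Write $\gamma\mapsto\gamma_C$ for the induced homomorphism of fundamental groups, and $\tau_C$ for the trace carried by $C$. Put
$$\tau^\varepsilon(\gamma)=\prod_C\tau_C(\gamma_C).\tag{2.4}$$
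Only pieces met by $\gamma$ contribute. A product of traces is a trace, so we have defined a random network. Let $\nu^\varepsilon$ be its law.

**2.5. Proposition.**

(i) *The measure $\nu^\varepsilon$ is conformal, even if the division into pieces is kept as part of the data, and $c(\nu^\varepsilon)=c$.*

(ii) *For every $R$, one can couple $\nu^\varepsilon$ and $\nu$ so that the balls of radius $R$ about the root, and the traces of the closed walks in them, agree with probability tending to $1$ as $\varepsilon\to0$.*

(iii) *Every $c\in\mathcal P$ is the matrix of some conformal measure.*

*Proof.* We split each side of (2.2) according to whether the edge labelled $e$ is a bridge.

Suppose it is not. The law of the deleted edges does not depend on the root, and the rule for completing a piece does not depend on which of its vertices is the root. After averaging over the deletions and the completion, the required identity is an instance of (2.2) for $\nu$.

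Suppose it is a bridge. On the left this event has weight $p_i\cdot\varepsilon\cdot c_{ij}/p_i$, and on the right it has weight $r_j\cdot\varepsilon\cdot c_{ij}/r_j$. Both equal $\varepsilon c_{ij}$. In both cases the two sides of the bridge are conditionally independent. One is a piece rooted at exit $i$, the other is a piece rooted at entrance $j$, and each is completed at its other free exits and entrances. So the two contributions agree.

Adding the two cases with $f=1$ gives $c(\nu^\varepsilon)=(1-\varepsilon)c+\varepsilon c=c$. This proves (i).

Part (ii) holds because a bounded number of edges meet the ball. For (iii) take $\varepsilon=1$. All pieces are then single vertices, so the construction and the proof of (i) make sense for any $c\in\mathcal P$, without reference to $\nu$. ∎

**2.6. Proposition.** *Let $(p,r)$ be nondegenerate, and let $(x_k)$ be the forward walk for $\nu^\varepsilon$. Almost surely, as $L\to\infty$:*

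(i) *the number of bridges crossed in the first $L$ steps is $(\varepsilon+o(1))L$;*

(ii) *$\frac1L\sum_{k<L}\tau^\varepsilon_{x_k}(w)\to\mathbb E\,\tau^\varepsilon_o(w)$ for every word $w$.*

*Proof.* Until it crosses a bridge, the walk agrees with the forward walk for $\nu$. By (2.3) the latter uses infinitely many different edges, so it meets a deleted one. Thus a bridge is crossed almost surely, and by stationarity infinitely many are crossed. The walk respects orientations, so it never returns across a bridge.

After each crossing the walk stands at the root of a new piece. Given the past, its next step crosses a bridge through exit $1$ with probability at least $\varepsilon p_1$. Hence it makes infinitely many crossings through exit $1$.

Let $\mathcal F_s$ be the $\sigma$-field generated by the walk before the $s$-th such crossing and by everything on the near side of that bridge. By construction, the label of the bridge, the network beyond it and the rest of the walk are jointly independent of $\mathcal F_s$.

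The averages in (i) and (ii) converge by Birkhoff's theorem. All but finitely many of their terms depend only on what lies beyond the $s$-th bridge, so the limits are independent of every $\mathcal F_s$. Each term is also determined by the near side of a sufficiently late bridge, so the limits are measurable for $\bigvee_s\mathcal F_s$. They are therefore constant, and equal to the means. ∎

**2.7. Corollary.** *In the setting of (2.6), let $(x_k)$ and $(x'_l)$ be two forward walks which are independent given the network, and let $\gamma_k$ and $\gamma_l'$ be the words they spell. Fix a word $w$. Almost surely, all but $o(L^2)$ of the pairs $k,l<L$ have the following property: if $w$ is closed at both $x_k$ and $x'_l$, then*
$$\tau_o^\varepsilon\big(\gamma_kw\gamma_k^{-1}\,\gamma_l'w^{-1}\gamma_l'^{-1}\big)=\tau^\varepsilon_{x_k}(w)\,\overline{\tau^\varepsilon_{x'_l}(w)} .$$

*Proof.* If more than $2|w|$ bridges separate $x_k$ from $x_l'$, the two closed walks spelling $w$ meet no common piece. Each retraction in (2.4) then kills at least one of them, which gives the identity.

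Fix $l$. If two indices $k<k'$ both fail the separation condition, then the first walk crosses at most $4|w|$ bridges between times $k$ and $k'$. By (2.6.i) this forces $k'-k=o(L)$, uniformly in $l$. ∎

## 3. Preliminaries on $\mathcal O_{m,n}$

As observed in [12], the defining relations show that a KMS$_\beta$ state can exist only if
$$\sum_ie^{-\beta a_i}=\sum_je^{-\beta b_j}.\tag{3.1}$$
Assume this, and let $p$ and $r$ be the probability vectors proportional to $(e^{-\beta a_i})$ and $(e^{-\beta b_j})$.

By [12, Theorem A], the corner $A=q\mathcal O_{m,n}q$ is the universal unital C\*-algebra generated by a tame family $v_{ij}=s_i^*t_j$ subject to
$$\sum_jv_{ij}v_{ij}^*=1\quad\text{for all } i,\qquad\sum_iv_{ij}^*v_{ij}=1\quad\text{for all } j.\tag{3.2}$$
Moreover $q,s_1,\dots,s_m$ identify $\mathcal O_{m,n}$ with $M_{m+1}\otimes A$. Under this identification $\sigma$ is the tensor product of an inner flow with $\sigma|_A$. So the KMS$_\beta$ states are the products of a fixed Gibbs state with the states $\varphi$ of $A$ satisfying
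$$\varphi(v_ex)=\rho_e\,\varphi(xv_e)\quad\text{for all } x\in A,\qquad\text{where }\rho_e=r_j/p_i.\tag{3.3}$$

Let $\mathcal K$ be the set of such $\varphi$. It is a metrizable Choquet simplex whose extreme points are its factor states [4, 5.3.30]. Tensoring with a matrix algebra does not change a type III factor, so we work with $A$ from now on. Following [12], define the continuous affine map
$$\Phi:\mathcal K\to\mathcal P,\qquad \Phi(\varphi)_{ij}=p_i\,\varphi(v_{ij}v_{ij}^*).$$

For a word $w$ let $v_w$ be the corresponding product, with $v_{e^{-1}}=v_e^*$. By tameness the projections $d_w=v_wv_w^*$ commute, and $v_w=d_wv_g$, where $g\in\mathbb F$ is the reduction of $w$. Also $d_w$ is the product of the $d_h$ over the reductions $h$ of the prefixes of $w$.

Let $D$ be the C\*-algebra generated by the $d_w$. As in [2], a character $\chi$ of $D$ is determined by the set $T=\{g\in\mathbb F:\chi(d_g)=1\}$. Conjugating (3.2) by the $v_g$ shows that this tree is a graph in our sense. In these terms $d_w$ is the indicator that $w$ is readable, and
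$$(v_efv_e^*)(T)=1_{e\in T}\,f(e^{-1}T)\qquad(f\in D).$$

Every network gives a state of $A$. Assign to the edges unitaries in the GNS representation of $\tau$, equal to $1$ on a spanning tree, whose products along closed walks represent $\pi_1(\Gamma)$. On square summable functions from the vertices to the GNS space, put $(v_e\xi)(x)=U\xi(xe)$, where $U$ belongs to the edge from $x$ to $xe$, and put $(v_e\xi)(x)=0$ if $e\notin T(x)$. This is a tame family satisfying (3.2), and $f\in D$ acts by multiplication by $f(T(x))$. The trace vector placed at $o$ gives the state $v_w\mapsto\tau_o(w)$.

For a probability measure $\nu$ on networks we thus obtain a state $\varphi_\nu$ with
$$\varphi_\nu(v_w)=\mathbb E\,\tau_o(w).$$
The following is the form taken here by [9, Theorem 1.3]. We include a proof.

**3.4. Proposition.** *If $\nu$ is conformal, then $\varphi_\nu\in\mathcal K$ and $\Phi(\varphi_\nu)=c(\nu)$. Every element of $\mathcal K$ equals $\varphi_\nu$ for a conformal measure $\nu$ carried by reduced graphs.*

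*Proof.* We have $\tau_o(ew)=1_{e\in T(o)}\tau_{oe}(we)$, and $\tau_o(we)=0$ unless $e^{-1}\in T(o)$. So (2.2) gives (3.3) for $x=v_w$, and the first assertion follows.

Conversely, let $\varphi\in\mathcal K$, and let $\mu$ be the measure on trees given by $\varphi|_D$. By (3.3), $D$ lies in the centralizer of $\varphi$. For $f\ge0$ in $D$ and $g\in\mathbb F$ it follows that
$$|\varphi(fv_g)|=|\varphi(f^{1/2}v_gf^{1/2})|\le\varphi(f).$$
Hence $\varphi(fv_g)=\int f(T)\,\theta(T,g)\,d\mu(T)$ for a function $\theta$ with $|\theta|\le1$ and $\theta(T,1)=1$.

Let $H_T=\{g:gT=T\}$. If $g\notin H_T$, then $fv_gf=0$ for every projection $f\in D$ supported near $T$. So $\theta(T,\cdot)$ vanishes off $H_T$ for almost every $T$. Applying the inequality $\varphi(fxx^*)\geq0$ to the countably many rational combinations $x$ of the $v_g$ shows that $\theta(T,\cdot)$ is positive definite on $H_T$ for almost every $T$.

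Now apply (3.3) to $x=fv_gv_e^*$. This gives
$$p_i\int_{e\in T}f(e^{-1}T)\,\theta(T,ege^{-1})\,d\mu=r_j\int_{e^{-1}\in T}f(T)\,\theta(T,g)\,d\mu .$$
For $g=1$ this says that $\mu$ satisfies (2.2). For general $g$ it then gives $\theta(T,ege^{-1})=\theta(e^{-1}T,g)$ almost everywhere on $\{e\in T\}$. By iteration,
$$\theta(T,hgh^{-1})=\theta(h^{-1}T,g)\qquad(h\in T)$$
for almost every $T$. In particular $\theta(T,\cdot)$ is a trace on $H_T$.

The quotient $H_T\backslash T$ is a reduced graph with fundamental group $H_T$. The map sending $T$ to this graph, rooted at the class of $1$ and equipped with $\theta(T,\cdot)$, commutes with moving the root. The image of $\mu$ is the required measure. ∎

Finally we describe the flow of weights; see [13, Chapter XII] for the general theory. For $\varphi\in\mathcal K$ let $M=\pi_\varphi(A)''$. The state $\varphi$ extends to a faithful normal state of $M$, whose modular group $\sigma^\varphi_t$ multiplies $v_e$ by $e^{it\ell_e}$, where $\ell_e=\log\rho_e$. Extend $\ell$ additively to words. The centralizer $M_\varphi$ is the weakly closed span of the $v_w$ with $\ell_w=0$.

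The flow of weights is the restriction of the dual action to the centre of $M\rtimes_{\sigma^\varphi}\mathbb R$. It is ergodic exactly when $M$ is a factor. None of our conclusions depends on the convention for its direction.

**3.5. Proposition.** *The flow of weights of $M$ is the translation action on*
$$\mathcal Z=\big\{z\in L^\infty(\mathbb R,Z(M_\varphi)):\ z(y+\ell_e)v_e=v_ez(y)\ \text{ for all } e \text{ and almost all } y\big\}.$$

*Proof.* After a Fourier transform the crossed product is generated by $1\otimes L^\infty(\mathbb R)$ and the operators $v_e\otimes U_{\ell_e}$, where $U_s$ is translation by $s$. The dual action is translation.

On this algebra, conjugation by the function $e^{ity}$ agrees with $\sigma_t^\varphi\otimes\mathrm{id}$. So the relative commutant of $L^\infty(\mathbb R)$ is $L^\infty(\mathbb R,M_\varphi)$, and the centre lies in $L^\infty(\mathbb R,Z(M_\varphi))$.

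The displayed relation expresses commutation with $v_e\otimes U_{\ell_e}$. Multiplying it on both sides by $v_e^*$ gives commutation with the adjoint, because $z$ commutes with $v_ev_e^*$ and $v_e^*v_e$. ∎

## 4. The simplex of KMS states

Consider the transfer operator
$$\mathcal L:A\to A,\qquad \mathcal L(x)=\sum_{i,j}p_i\,v_{ij}\,x\,v_{ij}^* .$$
By (3.2) and (3.3), $\psi\circ\mathcal L=\psi$ for every $\psi\in\mathcal K$.

For a word $w$, let $A_w$ be the set of $b\in A$ such that $\psi(b)=\psi(v_w)$ for all $\psi\in\mathcal K$. This set is convex and invariant under $\mathcal L$. Put
$$V_w(\varphi)=\inf_{b\in A_w}\varphi(bb^*)-|\varphi(v_w)|^2 .$$
The function $V_w$ is nonnegative and upper semicontinuous on $\mathcal K$. If $\varphi=\frac12(\psi_1+\psi_2)$ with $\psi_1,\psi_2\in\mathcal K$, the Cauchy–Schwarz inequality gives
$$V_w(\varphi)\ge\tfrac14\,|\psi_1(v_w)-\psi_2(v_w)|^2.$$
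Hence $\varphi$ is extreme if $V_w(\varphi)=0$ for all $w$.

**4.1. Proposition.** *Let $(p,r)$ be nondegenerate, and let $\nu$ be a conformal measure carried by reduced graphs. Then the states $\varphi_{\nu^\varepsilon}$ lie in the same fibre of $\Phi$ as $\varphi_\nu$. As $\varepsilon\to0$, they converge to $\varphi_\nu$, and $V_w(\varphi_{\nu^\varepsilon})\to0$ for every word $w$.*

*Proof.* All but the last assertion follow from (2.5) and (3.4).

Fix $w$ and $\eta>0$. Let $f_R\in D$ be the indicator that $w$ is readable at the root and that $T(o)$ and $T(ow)$ contain the same words of length at most $R$. Whenever $w$ is closed at the root we have $f_R=1$. So $f_Rv_w\in A_w$ by (3.4).

Call a vertex *bad* if $f_R=1$ there but $w$ is not closed there. Since the graphs are reduced, we may fix $R$ so that the root is bad with $\nu$-probability less than $\eta$. This event depends on a ball of fixed radius. By (2.5.ii) its $\nu^\varepsilon$-probability is less than $2\eta$ for all small $\varepsilon$.

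Fix such an $\varepsilon$ and set
$$b_L=\frac1L\sum_{k<L}\mathcal L^k(f_Rv_w)\in A_w .$$
Expanding the iterates of $\mathcal L$ gives, in the notation of (2.7),
$$\varphi_{\nu^\varepsilon}(b_Lb_L^*)=\frac1{L^2}\sum_{k,l<L}\mathbb E\Big[f_R(x_k)\,f_R(x_l')\,\tau_o^\varepsilon\big(\gamma_kw\gamma_k^{-1}\gamma_l'w^{-1}\gamma_l'^{-1}\big)\Big].$$

Suppose that neither $x_k$ nor $x'_l$ is bad, and that $(k,l)$ is not one of the exceptional pairs in (2.7). Then the expression in brackets equals $\tau^\varepsilon_{x_k}(w)\overline{\tau^\varepsilon_{x_l'}(w)}$. Indeed, either $w$ is closed at both vertices, or both expressions vanish.

In every case the two expressions differ by at most $2$. By stationarity, the probability that $x_k$ or $x_l'$ is bad is less than $4\eta$. Using (2.6.ii), (2.7) and bounded convergence, we obtain
$$\limsup_{L\to\infty}\varphi_{\nu^\varepsilon}(b_Lb_L^*)\le|\varphi_{\nu^\varepsilon}(v_w)|^2+8\eta .$$
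Thus $V_w(\varphi_{\nu^\varepsilon})\le8\eta$ for all small $\varepsilon$. ∎

**4.2. Theorem.** *The flow $\sigma$ on $\mathcal O_{m,n}$ has a KMS$_\beta$ state if and only if (3.1) holds. In that case $\Phi$ maps $\mathcal K$ onto $\mathcal P$, and:*

(i) *If $(p,r)$ is nondegenerate, the factor states form a dense $G_\delta$ subset of every fibre of $\Phi$, and $\mathcal K$ is the Poulsen simplex.*

(ii) *If $(p,r)$ is degenerate, the factor states are not dense in $\mathcal K$.*

*Proof.* Existence and surjectivity follow from (2.5.iii) and (3.4).

(i) By (3.4) and (4.1), each of the countably many open sets $\{V_w<1/k\}$ meets every fibre in a dense subset. Fibres are compact, so by Baire's theorem the extreme points of $\mathcal K$ are dense in each of them. The extreme points of a metrizable compact convex set always form a $G_\delta$. Finally $\mathcal K$ is not a single point, since $\mathcal P$ is not.

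(ii) Renumber so that $r_i=p_i$. Let $\Gamma_0$ be the graph with one vertex and loops labelled $(i,i)$. With the trace $\tau\equiv1$ it gives a state $\chi\in\mathcal K$ such that $\chi(v_{ii})=1$. Choose $\varphi_1\in\mathcal K$ with $\Phi(\varphi_1)\ne\Phi(\chi)$, and put $\varphi=(1-\delta)\chi+\delta\varphi_1$, where $\delta=1/(4m)$.

Any $\psi=\varphi_\nu$ close enough to $\varphi$ satisfies $|\psi(v_{ii})|>1-1/m$ for all $i$. Each label $(i,i)$ is then closed at the root with probability greater than $1-1/m$, so $\nu\{\Gamma=\Gamma_0\}>0$.

Conditioning on this event, or on its complement, preserves conformality. So if $\psi$ is extreme, it is given by a measure carried by $\Gamma_0$, and $\Phi(\psi)=\Phi(\chi)$. Since $\Phi(\varphi)\ne\Phi(\chi)$, the state $\varphi$ is not a limit of extreme points. ∎

For the normalized flow with $m=n$, part (ii) says that the trace simplex of $\mathcal O_{m,m}$ is not Poulsen, although its vertex fibres are, by [12, Theorem E] and [11].

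## 5. Factor types

From now on $(p,r)$ is nondegenerate. Let $\Lambda_0$ be the subgroup of $\mathbb R$ generated by the $\ell_e$, and let $\Lambda$ be its closure. Nondegeneracy gives $\Lambda\ne\{0\}$.

Call a flow *admissible* if it is induced from an ergodic probability preserving action of $\Lambda$ on a standard space. If $\Lambda=\mathbb R$, these are all the ergodic probability preserving flows. If $\Lambda=\ell\mathbb Z$, they are the suspensions of ergodic probability preserving transformations under the constant ceiling $|\ell|$.

**5.1. Proposition.** *Every factor state in $\mathcal K$ is of type III, and its flow of weights is admissible.*

*Proof.* For $z\in\mathcal Z$ put $h_z(y)=\varphi(z(y))$. By (3.5) and (3.3),
$$p_i\,\varphi\big(z(y-\log p_i)\,v_{ij}v_{ij}^*\big)=r_j\,\varphi\big(z(y-\log r_j)\,v_{ij}^*v_{ij}\big).$$
Summing over $i$ and $j$ and using (3.2), we get $\kappa*h_z=0$, where
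$$\kappa=\sum_ip_i\,\delta_{\log p_i}-\sum_jr_j\,\delta_{\log r_j}.$$

By nondegeneracy $\kappa\ne0$. So the entire function $\hat\kappa$ has no zero other than $0$ in some interval $[-\delta,\delta]$. Choose a Schwartz function $k\ge0$ of integral $1$ with $\hat k$ supported in that interval. Since $k$ is analytic, it is positive almost everywhere.

The distribution $\hat h_z$ is supported on the zeros of $\hat\kappa$. Hence the bounded function $k*h_z$ has Fourier transform supported at $0$, and is constant. It follows that $z\mapsto(k*h_z)(0)$ is a faithful normal state on $\mathcal Z$ which is invariant under translation.

The flow of weights of a semifinite factor is translation on $\mathbb R$, which has no invariant probability. So $M$ is of type III. Finally, if $\Lambda=\ell\mathbb Z$, then the eigenfunction $e^{2\pi iy/\ell}$ belongs to $\mathcal Z$, and the flow is therefore induced from $\Lambda$. ∎

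**5.2. Proposition.** *Let $N$ be a von Neumann algebra with separable predual and a faithful normal tracial state, and let $\alpha$ be a continuous trace preserving action of $\Lambda$ on $N$. Then some $\varphi\in\mathcal K$ has flow of weights induced from $\alpha|_{Z(N)}$. If $N$ is abelian, then $M$ is injective.*

*Proof.* Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be the generating isometries of $\mathcal O_n$ and $\mathcal O_m$. These algebras have KMS states $\omega_r$ and $\omega_p$ with
$$\omega_r(X_jx)=r_j\,\omega_r(xX_j),\qquad\omega_p(Y_ix)=p_i\,\omega_p(xY_i);$$
see [5]. Let $B$ be the injective von Neumann algebra generated by $\mathcal O_n\otimes\mathcal O_m$ in the GNS representation of the product state.

We use two standard subalgebras of $B$. The two UHF cores generate an infinite tensor product factor $B_0$. The diagonal $\mathcal D\subset B_0$ is the $L^\infty$ algebra of the product of the Bernoulli measures $r^{\mathbb N}$ and $p^{\mathbb N}$. It is maximal abelian in $B$, because almost no sequence is eventually periodic.

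Let $u_s$ be the canonical unitaries of the tracial crossed product $N\rtimes\Lambda_0$, with $\Lambda_0$ discrete. Choose unitaries $g_1,g_2,\dots$ generating $N$, and nonzero projections $f_1,f_2,\dots\in\mathcal D$ with sum $1$. In $B\,\bar\otimes\,(N\rtimes\Lambda_0)$ put
$$W_{ij}=X_j\otimes Y_i^*\otimes u_{\ell_{ij}},\qquad g=\sum_kf_k\otimes g_k ,$$
and define $v_{11}=W_{11}g$ and $v_e=W_e$ for $e\ne(1,1)$.

The $W_e$ normalize $\mathcal D\bar\otimes N$, and their source and range projections are central in it. Hence every word in the $v_e$ and their adjoints is the same word in the $W_e$, multiplied by a unitary of $\mathcal D\bar\otimes N$. So the $v_e$ form a tame family, and they satisfy (3.2). The product state is faithful and satisfies (3.3). We obtain a state $\varphi\in\mathcal K$ for which $M$ is generated by these $v_e$.

We next identify $M$. Words of the form $v_\gamma v_{\gamma'}^*$ in the $v_{2j}$ give the matrix units of the first UHF core. Words $v_\gamma^*v_{\gamma'}$ in the $v_{i2}$ give those of the second. So $B_0\subset M$. Consequently $W_{11}=X_1X_2^*\,v_{12}$ belongs to $M$, and so does $W_{11}^*v_{11}=Y_1Y_1^*g$.

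We may choose the $f_k$ in the first tensor factor, so that the projections $f_kY_1Y_1^*$ are nonzero. Since $f_kY_1Y_1^*\otimes g_k\in M$ and $B_0$ is a factor, $1\otimes g_k\in M$. Thus $M$ is generated by $N$ and the $W_e$.

It follows that $M_\varphi=C\bar\otimes N$, where $C\subset B$ is spanned by the $W_w$ with $\ell_w=0$. The algebra $C$ contains $\mathcal D$, as well as the unitaries which permute finitely many coordinates of either sequence. By the Hewitt–Savage zero-one law, $C$ is a factor. Hence $Z(M_\varphi)=Z(N)$, and (3.5) becomes
$$\mathcal Z=\{z\in L^\infty(\mathbb R,Z(N)):\ z(y+s)=\alpha_s(z(y))\text{ for } s\in\Lambda_0\}.$$
By continuity $\Lambda_0$ may be replaced by $\Lambda$. This is the induced flow.

If $N$ is abelian, the ambient algebra is injective. The subalgebra $M$ is invariant under the modular group, so it is the range of a conditional expectation [13, IX.4.2], and it is injective too. ∎

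Two special cases are worth noting. With $\alpha$ trivial we get $M=M^0\bar\otimes N$ for any $\mathrm{II}_1$ factor $N$ with separable predual, where $M^0$ is the injective factor with flow $\mathbb R/\Lambda$. With $N=\mathbb C$ and $g=-1$ we get
$$\varphi(v_{11}v_{12}^*v_{22}v_{21}^*)=-r_1,$$
whereas $g=1$ gives $+r_1$ and the same restriction to $D$. So even for $m\neq n$, a KMS state is not determined by its underlying measure.

**5.3. Proposition.** *For the normalized flow with $m\ne n$, every admissible flow is the flow of weights of a state in any prescribed fibre $\Phi^{-1}(c)$.*

*Proof.* By symmetry we may assume $m<n$. Here $p_i=1/m$, $r_j=1/n$ and $\rho_e=\lambda=m/n$. Let $S$ be an ergodic automorphism of a standard probability space $(\Xi,\zeta)$, and let $\vartheta:\Xi\to[0,1]$ be a Borel injection.

*The states.* The *star* of a vertex is the list of labels at its exits and entrances. Let $Q_0$ be the law under which these labels are independent, the label $(i,j)$ having probability $c_{ij}/p_i$ at exit $i$ and probability $c_{ij}/r_j$ at entrance $j$.

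Since $c_{ij}\le1/n<p_i$, no exit has a deterministic label. So we can change the joint law at exits $1$ and $2$, keeping its marginals, and obtain a law $Q_1\ne Q_0$. Put $Q_t=(1-t)Q_0+tQ_1$.

For $\xi\in\Xi$, grow a random tree outwards from the root. The *height* of a vertex is the number of forward edges minus the number of backward edges on the path from the root to it. A vertex of height $h$ receives a star with law $Q_{\vartheta(S^h\xi)}$, conditioned on the label of the edge by which it was reached. Let $\nu_\xi$ be the law of this tree, and let $\varphi_\xi=\varphi_{\nu_\xi}$.

As in the bridge case of (2.5), identity (2.2) holds with $\nu_\xi$ on the left and $\nu_{S\xi}$ on the right. Therefore
$$\varphi_\xi(v_ex)=\lambda\,\varphi_{S\xi}(xv_e).$$
Consequently $\varphi=\int\varphi_\xi\,d\zeta$ belongs to $\Phi^{-1}(c)$. Also, each $\varphi_\xi$ is a trace on the algebra $A^0$ spanned by the $v_w$ with $\ell_w=0$. These traces are distinct, because the law of the star of the root determines $\vartheta(\xi)$.

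*Extremality.* We claim that each $\varphi_\xi$ is an extreme trace of $A^0$. For a word $w$ with $\ell_w=0$, put
$$b_k=(mn)^{-k}\sum_{\gamma,\delta}v_\gamma v_\delta^*\,v_w\,v_\delta v_\gamma^*,$$
where $\gamma$ and $\delta$ range over the words of length $k$ in positive letters. By (3.2), every trace of $A^0$ takes the same value on $b_k$ as on $v_w$. As in Section 4, it suffices to prove that $\varphi_\xi(b_kb_k^*)\to|\varphi_\xi(v_w)|^2$.

Take two independent walks from the root, each making $k$ uniform forward steps followed by $k$ uniform backward steps. Let them spell $\eta$ and $\eta'$ and end at $x$ and $x'$. Then
$$\varphi_\xi(b_kb_k^*)=\mathbb E\,\tau_o\big(\eta w\eta^{-1}\eta'w^{-1}\eta'^{-1}\big).$$
With probability tending to $1$, the two forward parts separate within $k/3$ steps, and each backward part stops retracing its forward part within $k/3$ steps. We work on this event. The two walks then end in disjoint branches, and the reduction of $\eta^{-1}\eta'$ begins with at least $2k/3$ positive letters.

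Suppose first that $w\ne1$ in $\mathbb F$. Since the graph is a tree, $\varphi_\xi(v_w)=0$, and the integrand vanishes unless $\eta^{-1}\eta'$ commutes with $w$. The centralizer of $w$ is generated by an element $w_0$ with $\ell_{w_0}=0$. The reduced powers of $w_0$ have bounded runs of positive letters, so the integrand vanishes for large $k$.

Suppose next that $w=1$ in $\mathbb F$. The integrand is then $d_w(x)d_w(x')$. Under every $Q_t$, the labels at the entrances are independent of those at the exits. So once the walks have been followed until $|w|+1$ steps remain, the branches at the entrances of their current vertices are independent of each other and of the past.

These branches and the remaining steps determine $d_w(x)$ and $d_w(x')$. Each value is thus distributed as after $|w|+1$ backward steps from the root of $\nu_{S^{|w|+1}\xi}$. By the above form of (2.2), a backward step carries $\nu_{S\xi}$ to $\nu_\xi$. Hence the two values are independent with mean $\varphi_\xi(d_w)$. This proves the claim.

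*The flow.* By uniqueness of the decomposition of a trace into extreme traces, $\int\varphi_\xi\,d\zeta$ is the central decomposition of $\varphi|_{A^0}$. So $Z(M_\varphi)=L^\infty(\Xi,\zeta)$, with
$$\varphi(fx)=\int f(\xi)\,\varphi_\xi(x)\,d\zeta\qquad(x\in A^0).$$
For such $f$ and $x$,
$$\varphi(v_efv_e^*x)=\lambda\,\varphi(fv_e^*xv_e)=\int f(S\xi)\,\varphi_\xi(v_ev_e^*x)\,d\zeta .$$
Therefore $v_ef=(f\circ S)v_e$. By (3.5) and (3.2), $\mathcal Z$ consists of the $z$ with $z(y+\log\lambda)=z(y)\circ S$. This is the suspension of $S$, up to the direction of time. ∎

**5.4. Theorem.** *Suppose that (3.1) holds and that $(\beta b_j)$ is not a rearrangement of $(\beta a_i)$. Then every extreme KMS$_\beta$ state of $(\mathcal O_{m,n},\sigma)$ is of type III, and the flows of weights of these states are exactly the admissible flows. An injective factor with separable predual is generated by such a state if and only if its flow of weights is admissible.*

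*Proof.* Necessity is (5.1). For sufficiency apply (5.2) with $N$ abelian and $\alpha$ ergodic. The induced flow is ergodic, so $M$ is a factor. The last assertion follows because injective type III factors with separable predual are determined by their flows of weights, by the theorems of Connes, Krieger and Haagerup [13, Chapter XVIII]. ∎

**5.5. Corollary.** *Let $2\le m<n$ and $\lambda=m/n$, and give $\mathcal O_{m,n}$ the normalized flow.*

(i) *The KMS$_1$ simplex is the Poulsen simplex, and factor states are dense in every fibre of $\Phi$.*

(ii) *In every fibre, the types of the factor states are exactly $\mathrm{III}_0$ and $\mathrm{III}_{\lambda^k}$, $k\geq1$.*

(iii) *The fibre $\Phi^{-1}(c)$ is the Poulsen simplex if $c$ is a vertex of $\mathcal P$. Otherwise it is not a simplex.*

*Proof.* Part (i) is (4.2.i).

For (ii), an ergodic probability preserving transformation is either a cyclic permutation of $k$ points or acts on a nonatomic space. Its suspension is the flow of a type $\mathrm{III}_{\lambda^k}$ factor in the first case, and of a type $\mathrm{III}_0$ factor in the second. Now apply (5.1) and (5.3).

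For (iii), the fibre over a vertex is a closed face of $\mathcal K$, hence a simplex. It has dense extreme points by (i), and more than one point by (ii).

If $c$ is not a vertex, write $c=\frac12(c'+c'')$ with $c'\ne c''$. By (ii), choose distinct factor states $\psi_1',\psi_2'$ over $c'$ and $\psi_1'',\psi_2''$ over $c''$. The segment $[\psi'_a,\psi''_b]$ is a face of $\mathcal K$, and it meets $\Phi^{-1}(c)$ only at its midpoint $\psi_{ab}$. So the four states $\psi_{ab}$ are distinct extreme points of the fibre. They satisfy $\psi_{11}+\psi_{22}=\psi_{12}+\psi_{21}$, which is impossible in a simplex. ∎
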